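\documentclass[letterpaper,11pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\GT}{\mathcal G}
\newcommand{\Hess}{\mathcal H}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Ybar}{\bar{\mathsf Y}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\sa}{\mathsf a}

\begin{document}

\title{Crystallization of Perturbed Beta Corners by a Parity Count}
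\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the zero-temperature limit theorem of Petrov and Xu
for the perturbed $\beta$-corners process. The top row is fixed, and the
perturbation is either fixed or linear in $\beta$. As $\beta\to\infty$, the
interlacing array freezes on the unique solution of a system of optimality
equations, and its fluctuations converge to a discrete Gaussian free field.

The main difficulty is the strict convexity of a log-gas energy which has both
attractive and repulsive terms. We deduce it from a parity count: in any word
of zeros and ones, a zero precedes a one at odd distance at least as often as
at even distance. Integrating this count over lines and over intervals shows
that the Hessian is positive definite. Dominated convergence then gives the
law of large numbers and the central limit theorem in both regimes at once,
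including the unperturbed theorem of Gorin and Marcus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

We give a new proof of the crystallization theorem for the \emph{perturbed
$\beta$-corners process} of Petrov and Xu~\cite{PX26}. This process is a random
interlacing array with $N$ levels, depending on $\beta>0$ and on a vector
$\mathbf a\in\R^N$. When $\beta=1,2,4$, its $k$-th level is the spectrum of the
$k\times k$ corner of a Gaussian self-adjoint matrix with mean
$\operatorname{diag}(\mathbf a)$. Crystallization refers to the limit
$\beta\to\infty$ with $N$ and the top row held fixed.

\medskip

For $\mathbf a=\mathbf 0$, the process was studied by Baryshnikov~\cite{Bar01}
at $\beta=2$, and by Neretin~\cite{Ner03} and Gorin and
Shkolnikov~\cite{GS15} at general $\beta$. Gorin and Marcus~\cite{GM20} found
its zero-temperature limit. The levels converge to the roots of the successive
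derivatives of one polynomial, and the fluctuations form a discrete Gaussian
free field (dGFF). Gorin and Kleptsyn~\cite{GK24} took the study of these
limiting objects further.

The perturbed process at $\beta=2$ appears in the work of Ferrari and
Frings~\cite{FF14} and of Adler, van Moerbeke, and Wang~\cite{AvMW13}. Petrov
and Xu defined it for all $\beta$ and showed that a perturbation of order
$\beta$ moves the limiting lattice. The level-by-level argument
of~\cite{GM20} then no longer applies. They replaced it by the strict convexity
of an effective Hamiltonian, which they reduced to the inequality
\begin{equation}\label{eq:intro}
\sum_{1\le i<j\le n}(-1)^{j-i+1}\,\frac{(u_j-u_i)^2}{(t_j-t_i)^2}\ \ge\ 0,
\qquad t_1<\cdots<t_n,\quad u\in\R^n,
\end{equation}
with equality only for constant $u$. Their proof of~\eqref{eq:intro} builds an
orthogonal matrix of Cauchy type from the residues of a rational function, and
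differentiates it twice to obtain a sum of squares. We are not aware of
another proof.

\subsection{Main results}

We reprove the following statements of~\cite{PX26}.
\begin{enumerate}[$\bullet$]
\item \emph{The deformed lattice.} The optimality equations have exactly one
strictly interlacing solution. It minimizes the effective Hamiltonian, whose
Hessian is positive definite everywhere
(Propositions~\ref{prop:convex} and~\ref{prop:lattice}; Propositions~5.5
and~5.6 in~\cite{PX26}).
\item \emph{Scaled perturbation.} For $\mathbf a=\frac\beta2\sa$ with any fixed
$\sa\in\R^N$, the array converges to the deformed lattice with Gaussian tail
bounds, and its fluctuations converge to the dGFF on that lattice
(Theorem~\ref{thm:main}; Theorems~5.8, 5.12 and Lemma~5.9 in~\cite{PX26}).
\item \emph{Fixed perturbation.} For fixed $\mathbf a$, both limits are those
of the unperturbed process (Corollary~\ref{cor:fixed}; Theorem~4.6
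in~\cite{PX26}).
\end{enumerate}
The fluctuations converge in total variation. The proofs use only calculus,
and no result of~\cite{PX26} or~\cite{GM20} is assumed.

\medskip

The new ingredient is the proof of~\eqref{eq:intro}. Draw the points
$(t_i,u_i)$ in the plane, choose a line and an interval of the $t$-axis, and
record which points over the interval lie above the line
(Figure~\ref{fig:word}). This gives a word of zeros and ones. Count the pairs
in which a zero precedes a one, with sign $+$ at odd distance and $-$ at even
distance. The count is nonnegative, because two equal neighboring letters
cancel. The left-hand side of~\eqref{eq:intro} is an integral of such counts.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.95cm]
\fill[black!8] (0.85,-0.1) rectangle (6.3,2.7);
\draw[->] (-0.2,-0.1) -- (7.4,-0.1) node[right] {$t$};
\node[below] at (0.85,-0.1) {$l$};
\node[below] at (6.3,-0.1) {$r$};
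\draw[thick] (0,0.4) -- (7.2,2.2);
\foreach \x/\y in {2.1/1.6, 3.2/1.9, 5.8/2.3}{
  \fill (\x,\y) circle (2pt);
  \node[right] at (\x,\y) {$1$};}
\foreach \x/\y in {1.3/0.25, 3.9/0.7, 5.0/1.1}{
  \draw[fill=white] (\x,\y) circle (2pt);
  \node[right] at (\x,\y) {$0$};}
\fill[black!35] (0.3,1.3) circle (2pt);
\fill[black!35] (6.9,0.8) circle (2pt);
\end{tikzpicture}
\caption{A line and an interval produce the word $011001$. Deleting equal
neighbors reduces it to $01$, so its signed count is $1$.}
\label{fig:word}
\end{figure}

The rest of the argument also shortens. The residual factor in the density,
which is singular at the boundary and is estimated separately in~\cite{PX26},
is absorbed by using $\beta-2$ as the large parameter. Convexity then bounds
the rescaled density by a single Gaussian on the whole space. We keep the
overall variational strategy of~\cite{PX26}; Remark~\ref{rmk:credit} lists the
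ideas taken from there and from metric geometry.

\subsection{Further directions}

The proof of~\eqref{eq:intro} is not tied to the logarithmic interaction.
Replacing the weight $(r-l)^{-3}$ in~\eqref{eq:intervals} by $(r-l)^{-3-s}$
shows that the alternating Riesz energy
$\sum_{i<j}(-1)^{j-i+1}(t_j-t_i)^{-s}$ is convex on $\{t_1<\cdots<t_n\}$ for
every $s>0$. Periodic chains with such energies were studied by B\'etermin,
Kn\"upfer, and Nolte~\cite{BKN20}, and convexity may be useful there. Our
constants depend on $N$, and we do not address the limit $N\to\infty$.

\subsection{Notation}

We mostly follow the notation of~\cite{PX26}. Fix $N\ge2$ and a top row
$\mathbf z=(z_1>\cdots>z_N)$. An array is
$\Y=\{y_i^k\}_{1\le i\le k\le N-1}\in\R^{N(N-1)/2}$, with levels
$\mathbf y^k=(y_1^k,\ldots,y_k^k)$ and the convention $\mathbf y^N=\mathbf z$.
A displacement $\bv=\{v_i^k\}$ of an array is extended by
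$\bv^N=\mathbf 0$. The open \emph{Gelfand--Tsetlin polytope}
\[
\GT\coloneqq\bigl\{\Y\colon y_i^{k+1}>y_i^k>y_{i+1}^{k+1}
\text{ for all }1\le i\le k\le N-1\bigr\}
\]
is nonempty, bounded, and convex. We write
$V(\mathbf y^k)=\prod_{i<j}(y_i^k-y_j^k)$ and $x_+=\max(x,0)$, and $|\cdot|$
is the Euclidean norm.

\subsection{Outline}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:lattice} proves
\eqref{eq:intro} and constructs the deformed lattice.
Section~\ref{sec:asymptotics} proves the limit theorems.

\section{Perturbed corners process with a fixed top row}
\label{sec:model}

For $\Y\in\GT$ and $\mathbf a\in\R^N$, put
\[
\Psi(\Y)\coloneqq\prod_{k=1}^{N-1}
\frac{\prod_{p=1}^{k}\prod_{q=1}^{k+1}|y_p^k-y_q^{k+1}|^{1/2}}{V(\mathbf y^k)},
\qquad
L_{\mathbf a}(\Y)\coloneqq\sum_{k=1}^{N-1}(a_k-a_{k+1})\sum_{i=1}^k y_i^k .
\]

\begin{definition}\label{def:process}
The \emph{perturbed $\beta$-corners process} with top row $\mathbf z$ and
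perturbation $\mathbf a$ is the random point $\Y(\beta)$ of $\GT$ whose density
is proportional to $\Psi(\Y)^{\beta-2}e^{L_{\mathbf a}(\Y)}$.
\end{definition}

This is the conditional law of the lower levels in
\cite[Definition~3.4]{PX26}. The other factors there, including the
multivariate Bessel function, do not depend on $\Y$. We need only $\beta\ge2$,
where the density is bounded by Lemma~\ref{lem:boundary} below.

For $\sa\in\R^N$, the \emph{effective Hamiltonian} is
\begin{equation}\label{eq:H}
H_\sa\coloneqq-\log\Psi-\tfrac12L_\sa .
\end{equation}
Its critical points in $\GT$ are the solutions of the \emph{optimality
equations}
\begin{equation}\label{eq:optimality}
\sum_{j\ne i}\frac1{y_i^k-y_j^k}
-\frac12\sum_{q=1}^{k+1}\frac1{y_i^k-y_q^{k+1}}
-\frac12\sum_{p=1}^{k-1}\frac1{y_i^k-y_p^{k-1}}
=\frac{\sa_k-\sa_{k+1}}2,
\qquad 1\le i\le k\le N-1 .
\end{equation}
Its Hessian at $\Y$ does not depend on $\sa$, and is the quadratic form
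\begin{equation}\label{eq:hessian}
\Hess_\Y(\bv)\coloneqq\frac{d^2}{ds^2}H_\sa(\Y+s\bv)\Big|_{s=0}
=\sum_{k=1}^{N-1}\Biggl[
\frac12\sum_{p=1}^k\sum_{q=1}^{k+1}
\frac{(v_p^k-v_q^{k+1})^2}{(y_p^k-y_q^{k+1})^2}
-\sum_{1\le i<j\le k}\frac{(v_i^k-v_j^k)^2}{(y_i^k-y_j^k)^2}\Biggr].
\end{equation}

\section{The deformed lattice: existence and uniqueness}
\label{sec:lattice}

Existence will follow from the growth of $H_\sa$ at the boundary, and
uniqueness from convexity.

\subsection{Boundary behavior}

\begin{lemma}\label{lem:boundary}
The function $\Psi$ is bounded on $\GT$ and tends to $0$ at every boundary
point. Hence $H_\sa$ tends to $+\infty$ at every boundary point.
\end{lemma}

\begin{proof}
Since $\prod_{k=1}^{N-1}V(\mathbf y^{k+1})=V(\mathbf z)\prod_{k=1}^{N-1}V(\mathbf y^k)$,
we have
\[
\Psi(\Y)^2=V(\mathbf z)^2\prod_{k=1}^{N-1}\ \prod_{1\le i\le j\le k}
\frac{y_i^{k+1}-y_j^k}{y_i^{k+1}-y_{j+1}^{k+1}}\cdot
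\frac{y_i^k-y_{j+1}^{k+1}}{y_i^{k+1}-y_{j+1}^{k+1}} .
\]
By interlacing, every fraction lies in $(0,1)$. Given a boundary point, take
the largest $k$ for which one of its inequalities between levels $k$ and $k+1$
is an equality. Its level $k+1$ has distinct coordinates, because that level
either is $\mathbf z$ or strictly interlaces level $k+2$. So, as $\Y$
approaches this point, one of the fractions with this $k$ and with $i=j$ tends
to $0$.
\end{proof}

\subsection{A parity count}

\begin{lemma}\label{lem:word}
For every word $\omega_1\omega_2\ldots\omega_n$ in the letters $0$ and $1$,
\[
\sum_{i<j\colon\ \omega_i=0,\ \omega_j=1}(-1)^{j-i+1}\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Suppose that $\omega_m=\omega_{m+1}$. The pair $(m,m+1)$ is not counted. For
any other position, its pairs with $m$ and with $m+1$ are either both absent or
have opposite signs. Deleting the two letters preserves the parity of $j-i$ in
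all remaining pairs, so it does not change the sum. Repeat until no two
neighbors are equal. In the resulting word, $\omega_i\ne\omega_j$ forces $j-i$
to be odd, so every term is $+1$.
\end{proof}

For $t_1<\cdots<t_n$, $u\in\R^n$, and $m\in\{1,2\}$, set
\[
S_m(t,u)\coloneqq\sum_{1\le i<j\le n}(-1)^{j-i+1}\,
\frac{(u_j-u_i)^2}{(t_j-t_i)^m}.
\]

\begin{lemma}\label{lem:alternating}
We have $S_2(t,u)\ge0$, with equality only if $u_1=\cdots=u_n$.
\end{lemma}

\begin{proof}
\textbf{Step 1: integration over lines gives $S_1\ge0$.}
A line with slope $\sigma>0$ and intercept $h\in\R$ defines a word: let
$\omega_i=1$ if $u_i>\sigma t_i+h$, and $\omega_i=0$ otherwise. For $i<j$, we
have $\omega_i=0$ and $\omega_j=1$ exactly when
$u_i-\sigma t_i\le h<u_j-\sigma t_j$. The set of such $(\sigma,h)$ has area
\[
\int_0^\infty\bigl(u_j-u_i-\sigma(t_j-t_i)\bigr)_+\,d\sigma
=\frac{(u_j-u_i)_+^2}{2(t_j-t_i)} .
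\]
Integrating Lemma~\ref{lem:word} over $\sigma>0$ and $h\in\R$ therefore gives
\[
\sum_{i<j}(-1)^{j-i+1}\,\frac{(u_j-u_i)_+^2}{t_j-t_i}\ \ge\ 0 .
\]
Adding the same inequality for $-u$, we get $S_1(t,u)\ge0$.

\medskip\noindent
\textbf{Step 2: integration over intervals gives $S_2\ge0$.}
For $l<r$, let $S_1^{l,r}$ be the sum $S_1(t,u)$ restricted to the points
$t_i\in(l,r)$. These points have consecutive indices, so $S_1^{l,r}\ge0$ by
Step~1. Moreover,
\begin{equation}\label{eq:intervals}
\frac1{t_j-t_i}=\int_{-\infty}^{t_i}\!dl\int_{t_j}^{\infty}\frac{2\,dr}{(r-l)^3},
\qquad\text{and hence}\qquad
S_2(t,u)=\iint_{l<r}S_1^{l,r}\,\frac{2\,dl\,dr}{(r-l)^3}\ \ge\ 0 .
\end{equation}
If $u_i\ne u_{i+1}$ for some $i$, then $S_1^{l,r}>0$ whenever $(l,r)$ contains
$t_i$, $t_{i+1}$, and no other point. Such pairs $(l,r)$ form a set of positive
measure, so $S_2(t,u)>0$.
\end{proof}

\subsection{Strict convexity}

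\begin{proposition}\label{prop:convex}
The form $\Hess_\Y$ is positive definite for every $\Y\in\GT$. In particular,
$H_\sa$ is strictly convex.
\end{proposition}

\begin{proof}
For $1\le k\le N-1$, let $t^{(k)}$ list the points of levels $k$ and $k+1$ in
increasing order, and let $u^{(k)}$ list the corresponding entries of $\bv$.
The two levels alternate in $t^{(k)}$. So a pair of points enters
$S_2(t^{(k)},u^{(k)})$ with sign $+$ if it joins the two levels, and with sign
$-$ if it lies in one level. In the sum over $k$, a pair joining adjacent
levels occurs once, and a pair inside one of the levels $2,\ldots,N-1$ occurs
twice. Level $1$ contains no pair, and pairs inside level $N$ contribute $0$.
By~\eqref{eq:hessian},
\[
\Hess_\Y(\bv)=\frac12\sum_{k=1}^{N-1}S_2\bigl(t^{(k)},u^{(k)}\bigr).
\]
All terms are nonnegative by Lemma~\ref{lem:alternating}. If $\bv\ne\mathbf 0$,
take the largest $k$ with $\bv^k\ne\mathbf 0$. Then $\bv^{k+1}=\mathbf 0$, so
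$u^{(k)}$ is not constant and the $k$-th term is positive.
\end{proof}

\begin{proposition}\label{prop:lattice}
For every $\sa\in\R^N$, equations~\eqref{eq:optimality} have exactly one
solution in $\GT$, and it is the global minimizer of $H_\sa$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:boundary}, $H_\sa$ attains its minimum in the bounded open
set $\GT$. By Proposition~\ref{prop:convex}, it has at most one critical point.
\end{proof}

This solution is the \emph{deformed lattice}, denoted by $\Ybar$.

\begin{remark}\label{rmk:credit}
The Hamiltonian $H_\sa$, the statement of Lemma~\ref{lem:alternating}, and the
deduction of Proposition~\ref{prop:convex} from it are due to Petrov and Xu
\cite[Section~5.1]{PX26}. The grouping of factors in Lemma~\ref{lem:boundary}
also comes from their Lemma~5.3. That lemma obtains a rate of growth by
induction on the levels, but no rate is needed here.

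Our proof of Lemma~\ref{lem:alternating} adapts classical ideas. Adding
Lemma~\ref{lem:word} for a word and for its complement gives
$\sum_{i<j}(-1)^{i+j}|\omega_i-\omega_j|\le0$. For odd $n$, this is one of the
hypermetric inequalities of Deza and Kelly, applied to a cut; see
\cite{Kel70} and~\cite{DL97}. Passing from cuts to points of the plane by
integrating over lines is the method of Crofton's formula, as
in~\cite{Ale78}. The first identity in~\eqref{eq:intervals} is an instance of
the representation of convex decreasing functions used by
P\'olya~\cite{Pol49}. We have not seen these ideas applied to~\eqref{eq:intro}.
\end{remark}

\section{Zero-temperature asymptotics}
\label{sec:asymptotics}

\subsection{Law of Large Numbers and Central Limit Theorem}

We treat both regimes together by taking
\begin{equation}\label{eq:regime}
\mathbf a=\tfrac\beta2\,\sa+\mathbf b,\qquad \sa,\mathbf b\in\R^N\text{ fixed}.
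\end{equation}
The scaled regime is $\mathbf b=\mathbf 0$, and the fixed regime is
$\sa=\mathbf 0$.

\begin{definition}\label{def:dGFF}
The \emph{dGFF} on a lattice $\Y\in\GT$ is the centered Gaussian array that
vanishes on the top row and has density proportional to
$e^{-\Hess_\Y(\bv)/2}$ on the lower rows.
\end{definition}

It is well defined by Proposition~\ref{prop:convex}. At $\Y=\Ybar$, it is the
deformed dGFF of \cite[Definition~5.10]{PX26}.

\begin{theorem}[Crystallization and CLT]\label{thm:main}
Let $\Y(\beta)$ be the perturbed $\beta$-corners process with top row
$\mathbf z$ and perturbation~\eqref{eq:regime}. Let $\Ybar$ be the deformed
lattice determined by $\mathbf z$ and $\sa$.
\begin{enumerate}[\normalfont(i)]
\item There are $C,c,\beta_1>0$, depending only on $N$, $\mathbf z$, $\sa$, and
$\mathbf b$, such that
\[
\P\bigl(\sqrt\beta\,|\Y(\beta)-\Ybar|\ge s\bigr)\le Ce^{-cs^2}
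\qquad\text{for all }s>0\text{ and }\beta\ge\beta_1 .
\]
In particular, $\Y(\beta)\to\Ybar$ in probability as $\beta\to\infty$.
\item As $\beta\to\infty$, the array $\sqrt\beta\,(\Y(\beta)-\Ybar)$ converges
to the dGFF on $\Ybar$ in total variation, and hence in distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Laplace's method. Since $\Ybar$ is a critical point, Taylor's formula
gives
\[
E(\bw)\coloneqq H_\sa(\Ybar+\bw)-H_\sa(\Ybar)
=\int_0^1(1-\tau)\,\Hess_{\Ybar+\tau\bw}(\bw)\,d\tau,
\qquad \Ybar+\bw\in\GT .
\]
The integrand is nonnegative by Proposition~\ref{prop:convex}. For
$\tau\le\frac12$, the point $\Ybar+\tau\bw$ lies in the compact set
$\frac12\Ybar+\frac12\overline{\GT}\subset\GT$, on which the Hessian is
uniformly positive definite. Thus, for some $c>0$,
\begin{equation}\label{eq:quadratic}
E(\bw)\ge4c\,|\bw|^2\qquad\text{whenever }\Ybar+\bw\in\GT .
\end{equation}

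By~\eqref{eq:H} and~\eqref{eq:regime}, we have
$\Psi^{\beta-2}e^{L_{\mathbf a}}=\exp\bigl(-(\beta-2)H_\sa+L_{\sa+\mathbf b}\bigr)$.
So $\sqrt\beta\,(\Y(\beta)-\Ybar)$ has density proportional to
\[
g_\beta(\bv)\coloneqq\mathbf 1_{\Ybar+\bv/\sqrt\beta\,\in\,\GT}\,
\exp\Bigl(-(\beta-2)\,E\bigl(\bv/\sqrt\beta\bigr)
+L_{\sa+\mathbf b}\bigl(\bv/\sqrt\beta\bigr)\Bigr).
\]
For each $\bv$, Taylor's formula shows that
$g_\beta(\bv)\to g(\bv)\coloneqq e^{-\Hess_{\Ybar}(\bv)/2}$. The linear
function $L_{\sa+\mathbf b}$ is at most some constant $M$ on the bounded set
$\GT-\Ybar$, so~\eqref{eq:quadratic} gives
\[
g_\beta(\bv)\le e^{M-2c|\bv|^2}\qquad\text{for all }\bv\text{ and all }\beta\ge4 .
\]
By dominated convergence, $g_\beta\to g$ in $L^1$. Hence
$\int g_\beta\to\int g>0$, and the normalized densities converge in $L^1$.
This proves~(ii).

Choose $\beta_1\ge4$ such that $\int g_\beta\ge\frac12\int g$ for
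$\beta\ge\beta_1$. For these $\beta$,
\[
\P\bigl(\sqrt\beta\,|\Y(\beta)-\Ybar|\ge s\bigr)
\le\frac{2e^M}{\int g}\int_{|\bv|\ge s}e^{-2c|\bv|^2}d\bv
\le Ce^{-cs^2}.
\]
Taking $s=\varepsilon\sqrt\beta$ gives convergence in probability, which
proves~(i).
\end{proof}

\subsection{The deformed lattice: fixed perturbation and a single spike}

It remains to identify $\Ybar$ when $\sa=\mathbf 0$. The same computation
covers a spike in the last coordinate. It is the verification used in
\cite[Proposition~5.14]{PX26}, and we include it for completeness.

Suppose that $\sa_1=\cdots=\sa_{N-1}$. Put $\mathsf c=\sa_{N-1}-\sa_N$ and
$P_N(x)=\prod_j(x-z_j)$. On each gap $(z_{j+1},z_j)$, the function $P_N'/P_N$
decreases from $+\infty$ to $-\infty$, so $P_N'+\mathsf cP_N$ has exactly one
root there. Let $P_{N-1}$ be the monic polynomial with these $N-1$ roots, and
set $P_{k-1}=P_k'/k$ for $1\le k\le N-1$.

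\begin{proposition}\label{prop:spike}
If $\sa_1=\cdots=\sa_{N-1}$, then level $k$ of $\Ybar$ consists of the roots
of $P_k$.
\end{proposition}

\begin{proof}
By Rolle's theorem, the roots of $P_1,\ldots,P_{N-1}$ form a point of $\GT$.
At a root of $P_k$, twice the left-hand side of~\eqref{eq:optimality} equals
\[
\frac{P_k''}{P_k'}-\frac{P_{k+1}'}{P_{k+1}}-\frac{P_{k-1}'}{P_{k-1}} .
\]
The outer terms cancel because $P_k'=kP_{k-1}$. What remains equals $0$ for
$k\le N-2$ and $\mathsf c$ for $k=N-1$, which is $\sa_k-\sa_{k+1}$ in both
cases. Proposition~\ref{prop:lattice} identifies this solution with $\Ybar$.
\end{proof}

\begin{corollary}[Fixed perturbation]\label{cor:fixed}
Let $\mathbf a\in\R^N$ be fixed, and let $\mathsf Y$ be the array whose $k$-th
level consists of the roots of the $(N-k)$-th derivative of $\prod_j(x-z_j)$.
As $\beta\to\infty$, we have $\Y(\beta)\to\mathsf Y$ in probability, and
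$\sqrt\beta\,(\Y(\beta)-\mathsf Y)$ converges in total variation to the dGFF
on $\mathsf Y$. Neither limit depends on $\mathbf a$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\sa=\mathbf 0$ and $\mathbf b=\mathbf a$.
Here $\mathsf c=0$, so $P_{N-1}=P_N'/N$, and $\Ybar=\mathsf Y$ by
Proposition~\ref{prop:spike}.
\end{proof}

For $\mathbf a=\mathbf 0$, Corollary~\ref{cor:fixed} recovers
\cite[Theorem~1.6]{GM20}.

\end{document}
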